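\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[]{The CR Killing operator and CR tractor calculus\\ as boundary values of ACHE metrics}
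\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05; Secondary 53B15, 53C25, 58J10.}

\begin{document}

\begin{abstract}
Matsumoto identified the CR Killing operator of a compatible almost CR structure with the first BGG operator
of the modified adjoint tractor connection of the normal Cartan connection,
and proposed to reconstruct these objects from ACHE (asymptotically complex hyperbolic Einstein) metrics.
We remove the normality hypothesis from his theorem and carry out the reconstruction,
in all dimensions and without assuming integrability.
The Killing transport of an ACHE metric extends to the boundary, where its first BGG operator is the CR Killing operator,
and the Riemannian codifferential restricts to the Kostant codifferential.
The Cartan connection obtained on the boundary is normal exactly when the almost CR structure is integrable.
In general, a universal local correction yields the normal Cartan connection, and with it
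all normal tractor connections and all BGG operators.
\end{abstract}

\maketitle

\section{Introduction}

The invariant calculus of a parabolic geometry can sometimes be read off from an Einstein space that it bounds.
The tractor connection of a Poincar\'e--Einstein metric induces the normal tractor connection
of the conformal infinity \cite{Gover}, and the standard tractors of an integrable CR structure
are recovered from Fefferman's ambient metric \cite{Fefferman,Cap02}.
In CR geometry, however, neither side of this picture requires integrability.
The normal regular parabolic geometries of type $(G,P)$, where $G=\mathit{PSU}(n+1,1)$ and
$P$ stabilizes a null line, correspond to all compatible almost CR structures \cite{CapSchichl},
and such structures are also the conformal infinities of the ACHE metrics of Biquard \cite{Biquard}.
In this article we connect the two sides in this generality.

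Our starting point is the work of Matsumoto \cite{Mat22}.
Let $J$ be a compatible almost CR structure on a contact manifold $(M,H)$ of dimension $2n+1\ge3$.
The \emph{CR Killing operator} $D$ assigns to a density $f\in\Re\mathcal{E}(1,1)$ the infinitesimal deformation
of $J$ caused by the contact Hamiltonian vector field $X_f$.
In the notation recalled in Section~\ref{sec:prelim},\footnote{The Nijenhuis term is displayed with the opposite sign
in the first arXiv version of \cite{Mat22}. The sign given here is the one that results from the geometric
description of $D$ in Section~3.1 of that paper. We use only that description.}
\begin{equation}\label{eq:D}
	(Df)_{\alpha\beta}=i\nabla_{(\alpha}\nabla_{\beta)}f-A_{\alpha\beta}f+iN_{(\alpha\beta)\gamma}\nabla^\gamma f.
\end{equation}
The main theorem of \cite{Mat22} says that $D$ is the first BGG operator $D_0^{\tilde\nabla}$ of
\v{C}ap's modified adjoint tractor connection $\tilde\nabla$ \cite{Cap08} of the normal Cartan connection.
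The introduction of \cite{Mat22} closes with the problem of reconstructing $D$ and
the adjoint tractor bundle $\mathcal{A}M$ from ACHE spaces.

We strengthen that theorem in two steps. The first is elementary, and we need it because
the Cartan connection supplied by an ACHE metric turns out not to be normal.

\begin{thm}\label{thm:A}
	The equality $D_0^{\tilde\nabla}=D$ holds for every regular parabolic geometry of type $(G,P)$ that induces $J$,
	whether or not it is normal.
\end{thm}

The second step is the reconstruction.
Let $g$ be an ACHE metric on $X$ with conformal infinity $(M,H,J)$; see Definition~\ref{dfn:ACHE}.
Near infinity the lowest eigenvalue of the curvature operator of $g$ is simple, and its eigenform determines an
almost complex structure $J_g$. The minimal Hermitian connection of $(g,J_g)$ and the soldering form make up
a $\fg$-valued Cartan connection $\varpi$ on the unitary frame bundle, where $\fg=\mathfrak{su}(n+1,1)$.
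Its adjoint bundle is
\[
	\mathcal{A}X=TX\oplus\mathfrak{u}(TX).
\]
This bundle carries the \emph{Killing transport}, a connection whose parallel sections are the Killing fields of $g$.
Each bundle associated with $\varpi$ has a positive definite metric, and we write $\delta$ for the formal adjoint of
the covariant exterior derivative $d^\varpi$. The curvature of a connection is denoted by $\kappa(\cdot)$.

\begin{thm}\label{thm:B}
	Let $g$ be an ACHE metric with conformal infinity $(M,H,J)$.
	\begin{enumerate}
		\item The connection $\varpi$ extends to the boundary in a unique way,
		and its boundary value is a regular parabolic geometry $(\mathcal{G},\omega_g)$ inducing $J$.
		The bundle $\mathcal{A}X$ restricts to $\mathcal{A}M$, and the Killing transport restricts to
		the modified adjoint tractor connection of $\omega_g$. The first BGG operator of the latter is $D$.
		\item On forms with values in any tractor bundle, $\delta$ restricts to the Kostant codifferential:
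		$(\delta\varphi)|_M=\partial^*(\varphi|_M)$.
		In particular, $\omega_g$ is normal if and only if the Yang--Mills current $\delta\kappa(\varpi)$ has boundary value zero.
		\item The connection $\omega_g$ is normal if and only if $J$ is integrable.
	\end{enumerate}
\end{thm}

One would like to obtain the normal connection itself, for every $J$.
By (3) this does not happen for $\varpi$, but (2) tells us how to correct it without leaving $X$.

\begin{thm}\label{thm:C}
	There is a polynomial $\mathsf{q}$, depending only on $n$, with the following property.
	For an ACHE metric $g$, set $\varpi^{(0)}=\varpi$ and
	\begin{equation}\label{eq:iteration}
		\varpi^{(j+1)}=\varpi^{(j)}-\mathsf{q}(\delta d^\varpi)\,\delta\kappa(\varpi^{(j)}).
	\end{equation}
	Then the boundary value of $\varpi^{(3)}$ is the normal regular parabolic geometry of $(M,H,J)$.
	Its tractor connections, its modified adjoint tractor connection, and all their BGG operators
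	are induced by operators on $X$ constructed from $g$ by universal local formulae.
	If $g$ is K\"ahler--Einstein, then $\varpi^{(3)}=\varpi$.
\end{thm}

The theorem also covers the standard tractor bundle, whose reconstruction was considered doubtful in \cite{Mat22}.
None of the objects on $X$ depends on a contact form or on a collar. The boundary enters only in fixing the sign of $J_g$.

Section~\ref{sec:prelim} fixes notation, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:Killing}.
In Section~\ref{sec:ACH} we set up a calculus for the first terms of asymptotic expansions.
It rests on the fact that the center of $U(n)$ acts on the Nijenhuis tensor with weights $\pm3$,
which keeps this tensor out of the leading terms of $J_g$ and $\varpi$.
The extension of $\varpi$ is constructed in Section~\ref{sec:extension}.
Section~\ref{sec:codifferential} treats the codifferential and completes the proofs.

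Several ingredients come from earlier work.
Theorem~\ref{thm:A} depends on \v{C}ap's interpretation of $\tilde\nabla$ as a Lie derivative \cite{Cap08},
and Killing transport goes back to Kostant \cite{Kostant55}.
The formal Einstein expansion is due to Matsumoto \cite{Mat14}; we rederive the part that we need.
He also attached almost complex structures to ACHE metrics, by solving a variational problem \cite{Mat21}.
The closest construction that we know is that of \v{C}ap--Gover \cite{CapGover}.
They study c-projective compactifications of quasi-K\"ahler metrics and expect the CR tractors to be obtainable from
the c-projective ones; our metrics are not assumed to be quasi-K\"ahler.
On symmetric spaces, the operator $\delta$ is that of Matsushima--Murakami \cite{MM}.
A link between harmonic forms there and the operator $\partial^*$ on the boundary was found, by means of Poisson transforms,
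by Harrach and by \v{C}ap--Harrach--Julg \cite{Harrach,CHJ}.
Finally, \eqref{eq:iteration} transplants to $X$ the usual normalization of Cartan connections
\cite[Section 3.1]{CapSlovak}, and polynomial expressions for BGG splitting operators are known from \cite{CapSoucek}.

All our results concern a neighborhood of infinity.
Note also that \eqref{eq:iteration} may alter the soldering form by a decaying term.
We do not decide whether the normal connection can be reached by a natural correction of the Hermitian connection alone.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compatible almost CR structures}

We follow the conventions of \cite[Section 2]{Mat22}.
Fix a contact form $\theta$ with Reeb field $T$, and use it to trivialize $\mathcal{E}(1,1)$.
Compatibility of $J$ means that $h=d\theta(\cdot,J\cdot)$ is a Riemannian metric on $H$. We extend it by $h(T,\cdot)=0$.
A local unitary frame $\{Z_\alpha\}$ of $H^{1,0}$ identifies $H$ with $\mathbb{C}^n$, so that $h(z,z)=2\abs{z}^2$,
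and gives a real $h$-orthonormal frame $Y_1,\dots,Y_{2n}$.
The Tanaka--Webster connection satisfies
\begin{equation}\label{eq:structure}
	d\theta=i\sum_\alpha\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
	d\theta^\gamma=\theta^\alpha\wedge\omega_\alpha{}^\gamma+A_{\bar\alpha}{}^\gamma\theta\wedge\theta^{\bar\alpha}
	+\tfrac12N^\gamma{}_{\bar\alpha\bar\beta}\theta^{\bar\alpha}\wedge\theta^{\bar\beta}.
\end{equation}
The cyclic sum of the Nijenhuis tensor $N_{\alpha\beta\gamma}$ vanishes, and $J$ is integrable if and only if $N=0$.
We put $\abs{N}^2=N_{\alpha\beta\gamma}N^{\alpha\beta\gamma}$. The scalar $R''$ of \cite{Mat22} is given in terms of
the Tanaka--Webster curvature by $2R''=\sum_{a,b}h(R(Y_a,Y_b)Y_b,Y_a)$.

The field $X_f$ is the unique contact vector field with $\theta(X_f)=f$, and
\begin{equation}\label{eq:D-geometric}
	(Df)_\alpha{}^{\bar\beta}=\theta^{\bar\beta}([X_f,Z_\alpha]).
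\end{equation}
This tensor is symmetric when its index is lowered, and expanding it by \eqref{eq:structure} gives \eqref{eq:D}.

\subsection{Two decompositions of $\fg$}

We realize $\fg$ as the algebra of trace-free matrices $Y$ with $Y^*\Sigma+\Sigma Y=0$, and set
\[
	\Sigma=\begin{pmatrix}0&0&1\\0&1_n&0\\1&0&0\end{pmatrix},\qquad
	\xi_0=\begin{pmatrix}0&0&0\\0&0&0\\i&0&0\end{pmatrix},\qquad
	\xi(z)=\begin{pmatrix}0&0&0\\z&0&0\\0&-z^*&0\end{pmatrix}\quad(z\in\mathbb{C}^n).
\]
The element $E=\diag(1,0,\dots,0,-1)$ defines the grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, in which
$\fg_{-2}=\mathbb{R}\xi_0$ and $\fg_{-1}=\xi(\mathbb{C}^n)$. A subscript $l$ denotes the $\fg_l$-part.
As usual $\fg_-=\fg_{-2}\oplus\fg_{-1}$ and $\fp=\fg_0\oplus\fg_1\oplus\fg_2$.

Let $\fg=\fk\oplus\fm$ be the decomposition into skew-Hermitian and Hermitian matrices,
and let $\langle Y,Y'\rangle=\frac12\Re\tr(YY'^*)$.
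The map $IY=i\Sigma Y$ is an orthogonal complex structure of $\fm$, and the maximal compact subgroup $K\subset G$
acts on $\fm$ as its full unitary group.
The space $G/K$ is the complex hyperbolic space of holomorphic sectional curvature $-4$, and $G/P$ is its ideal boundary.
We have $\fm=\fm_0\oplus\fm_1\oplus\fm_2$, where
\[
	\fm_0=\mathbb{R}E,\qquad \fm_1=\{\xi(z)+\xi(z)^*\},\qquad \fm_2=\mathbb{R}\,IE,\qquad IE=\xi_0+\xi_0^*.
\]

The stabilizer $K_0\subset K$ of $E$ is the group $U(n)$, acting on $\fg_{-1}\cong\fm_1\cong\mathbb{C}^n$ in the standard way.
The weights of its central circle in a $K_0$-module will be called \emph{charges}.
The modules $\fg$ and $\fm$ have charges $0$ and $\pm1$, while $N$ has charges $\pm3$.
We split a $K_0$-module into its \emph{even} and \emph{odd} parts under $-1\in U(n)$.
The parity of $\fg_l$ and of $\fm_l$ is that of $l$.

\subsection{BGG operators}\label{subsec:BGG}

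Let $\mathbb{W}$ be a finite-dimensional representation of $G$.
Representations of $\mathit{SU}(n+1,1)$ may be used as well, once a root $\mathcal{E}(1,0)$ has been chosen to lift the frame bundles.
Give $\mathbb{W}$ an inner product for which $Y^*$ acts as the adjoint of $Y$, and give $\fg_-$ the norm $\abs{Y_\fm}$,
which is a constant multiple of $\abs{Y}$.
Then $C_k=\bigwedge^k\fg_-^*\otimes\mathbb{W}$ has an inner product, and the eigenvalue of $E$ on it is called the \emph{homogeneity}.
By Kostant \cite{Kostant61} (see \cite[Section 3.3.1]{CapSlovak}), the adjoint of the Lie algebra differential
$\partial\colon C_k\to C_{k+1}$ is a nonzero constant multiple of the $P$-equivariant Kostant codifferential.
The constant plays no role, and we let $\partial^*$ be this adjoint.
Thus $\partial^*\partial$ is diagonalizable on $\im\partial^*$, with positive eigenvalues.

A Cartan geometry $(\mathcal{G},\omega)$ of type $(G,P)$ is \emph{regular} if $\kappa(\omega)$ has homogeneity $\ge1$,
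and \emph{normal} if $\partial^*\kappa(\omega)=0$.
Each $J$ is induced by a normal regular geometry, unique up to isomorphism \cite{CapSchichl}.
For any Cartan geometry, let $\Pi$ be the projection from the adjoint bundle to the tangent bundle.
The \emph{modified connection} is
\begin{equation}\label{eq:modified}
	\tilde\nabla s=\nabla s+\iota_{\Pi s}\kappa(\omega)=\cL_{\omega^{-1}(s)}\omega,
\end{equation}
the second equality being Cartan's formula \cite{Cap08}.

Suppose that $\omega$ is regular, and let $\nabla$ be a tractor connection or the modified connection.
Then $d^\nabla$ does not lower homogeneity and induces $\partial$ on the associated graded bundles.
Every section $\sigma$ of $\mathcal{H}_k=\ker\partial^*/\im\partial^*$ has a unique representative $L_k\sigma$ with
$\partial^*d^\nabla L_k\sigma=0$, and the BGG operators are $D_k\sigma=[d^\nabla L_k\sigma]$.
See \cite{CD} and \cite[Section 4.5]{Mat22}; normality is not used here.

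\section{The CR Killing operator of a regular Cartan connection}\label{sec:Killing}

For $\mathbb{W}=\fg$ we use the following facts from \cite[Section 5.4]{Mat22}.
The bundle $\mathcal{H}_0$ is $TM/H\cong\Re\mathcal{E}(1,1)$.
A $1$-form $\Phi\in\ker\partial^*$ satisfies $\Phi_{-2}|_H=0$, and its class in $\mathcal{H}_1$ is given by the symmetric part of
the components $\Phi^{\bar\beta}(Z_\alpha)$ of $\Phi_{-1}|_H$.
Changing $\omega$ to $\omega+t\Phi$ moves $Z_\alpha$ to $Z_\alpha-t\Phi^{\bar\beta}(Z_\alpha)Z_{\bar\beta}$ to first order.
We therefore identify $[\Phi]$ with the symmetric part of $-\Phi^{\bar\beta}(Z_\alpha)$, which is the deformation tensor.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	Let $s=L_0f$ and $V=\omega^{-1}(s)$. By \eqref{eq:modified}, the form $\Phi=\tilde\nabla s$ equals $\cL_V\omega$,
	and it lies in $\ker\partial^*$.
	Since $\omega_{-2}$ is a nowhere vanishing multiple of the pullback of $\theta$,
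	the condition $\Phi_{-2}|_H=0$ says that $\Pi s$ is a contact vector field.
	Its class in $TM/H$ is $f$, so $\Pi s=X_f$.

	Let $\tilde Z_\alpha$ be a lift of $Z_\alpha$ to $\mathcal{G}$. As $\omega$ induces $J$, the components
	$\omega^{\bar\beta}(\tilde Z_\alpha)$ vanish identically.
	At a point of $\mathcal{G}$ over the frame $\{Z_\alpha\}$ we obtain
	\[
		-\Phi^{\bar\beta}(Z_\alpha)=\omega^{\bar\beta}([V,\tilde Z_\alpha])=\theta^{\bar\beta}([X_f,Z_\alpha]),
	\]
	which is \eqref{eq:D-geometric}.
\end{proof}

\section{Asymptotics of ACHE metrics}\label{sec:ACH}

\subsection{Basic definitions}

Let $\overline X$ be a manifold with interior $X$ and boundary $M$, identified near $M$ with $[0,\rho_0)\times M$,
and put $t=-\log\rho$. Our arguments are local on $M$, and we shrink the collar freely.
We write $v=O(\rho^s)$ if $\rho^{-s}v$ remains bounded after applying any product of $\rho\partial_\rho$ and vector fields on $M$.
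Two settings are treated simultaneously:
\begin{itemize}
	\item the \emph{smooth} one, in which $\cI=\rho\,C^\infty(\overline X)$;
	\item the \emph{conormal} one, in which $\cI$ consists of the functions that are $O(\rho^\epsilon)$ for some $\epsilon>0$.
\end{itemize}
In either case $\cC=C^\infty(M)+\cI$ is a ring that is stable under smooth functions and under vector fields on $M$,
and $\partial_t\cC\subset\cI$.

A tensor is \emph{tangential} if it is a $\rho$-dependent tensor on $M$, and its \emph{coefficients} are taken in a frame of $TM$.
A form is \emph{extendible} if it equals $\alpha+dt\wedge\beta$, where $\alpha$ and $\beta$ are tangential with
coefficients in $\cC$ and in $\cI$, respectively. Its \emph{boundary value} is $\alpha|_{\rho=0}$.
The operations $d$ and $\wedge$ preserve extendibility and commute with taking boundary values.
In the smooth setting the extendible forms are just the smooth forms on $\overline X$.

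The model metric and its orthonormal frame are
\[
	g_\theta=dt^2+\frac{\theta^2}{4\rho^4}+\frac{h}{4\rho^2},\qquad
	e_\infty=\partial_t,\quad e_a=2\rho Y_a,\quad e_0=2\rho^2T.
\]
These vectors have \emph{weights} $w_\infty=0$, $w_a=1$, $w_0=2$.
The \emph{components} of a tensor on $X$ always refer to this frame. We set $\Ein(g)=\Ric(g)+2(n+2)g$.

\begin{dfn}\label{dfn:ACHE}
	A metric $g$ is \emph{ACH} with conformal infinity $(M,H,J)$ if the components of $g-g_\theta$ lie in $\cI$.
	It is \emph{ACHE} if in addition those of $\Ein(g)$ lie in $\rho^4\cI$.
\end{dfn}

Replacing $\theta$ by $e^v\theta$ and $\rho$ by $e^{v/2}\rho$ does not affect the definition.
It includes the approximate solutions of \cite{Mat14} for $n\ge2$, divided by $4$.
It also includes, locally, the exact ACH Einstein metrics with smooth conformal infinity,
since by Biquard--Herzlich \cite[Th\'eor\`eme 1]{BH} these have polyhomogeneous expansions in a suitable gauge.

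\subsection{The model connection and tame functions}

Fix a local unitary frame $\{Z_\alpha\}$, and let $\eta_0$ be the Tanaka--Webster connection form, with values in the Lie algebra of $K_0$.
Put
\begin{equation}\label{eq:model}
	\eta=\theta\,\xi_0+\xi(\theta^\alpha)+\eta_0,\qquad
	\varpi^\circ=\Ad(\rho^E)\eta+E\,dt=\phi^\circ+\gamma^\circ,
\end{equation}
where $\phi^\circ$ is $\fm$-valued and $\gamma^\circ$ is $\fk$-valued.
Then $\phi^\circ$ is an orthonormal coframe of $g_\theta$ taking $e_\infty$, $e_a$, $e_0$ to $E$, an element of $\fm_1$, and $IE$.
We use it to regard tensors on $X$ as functions with values in $K$-modules.
The form $\gamma^\circ$ defines a connection $\nabla^\circ$ for which $g_\theta$ and $I$ are parallel.

The form $\varpi^\circ$ is the gauge transform of $\eta$ by $\rho^{-E}$, so $\kappa(\varpi^\circ)=\Ad(\rho^E)\kappa(\eta)$.
By \eqref{eq:structure}, $\kappa(\eta)$ is the sum of a $\fg_{-1}$-valued part, given by $N$ and $A$, and the Tanaka--Webster curvature.
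Hence the components of $\kappa(\varpi^\circ)$ are
\begin{equation}\label{eq:model-curvature}
	\rho\,\kappa_{(1)}+\rho^2\kappa_{(2)}+\rho^3\kappa_{(3)},
\end{equation}
where $\kappa_{(j)}$ is the homogeneity $j$ part of $\kappa(\eta)$. It has the parity of $j$, and $\kappa_{(1)}$ is linear in $N$.

\begin{dfn}
	A function $v$ with values in a $K_0$-module is \emph{small} if $v_{\mathrm{even}}\in\rho^2\cC$ and $v_{\mathrm{odd}}\in\rho^3\cC$.
	Its \emph{leading part} is the boundary value of $\rho^{-2}v_{\mathrm{even}}+\rho^{-3}v_{\mathrm{odd}}$.
	A function is \emph{tame} if it has the form
	\[
		v_0+\rho\,\ell(N)+(\text{small}),
	\]
	where the \emph{constant term} $v_0$ is a $K_0$-invariant vector and $\ell$ is a $K_0$-equivariant real linear map.
\end{dfn}

For example, $\kappa(\varpi^\circ)$ is tame with constant term zero.

\begin{lem}\label{lem:tame}
	Let $v$ be tame, with constant term $v_0$.
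	\begin{enumerate}
		\item If $F$ is a smooth $K_0$-equivariant map defined near $v_0$, then $F(v)$ is tame, with constant term $F(v_0)$.
		\item If $v$ takes values in a $K$-module, then $\nabla^\circ v$ is tame. Its constant term vanishes if $v_0$ is $K$-invariant.
		\item If $v$ takes values in a module without the charges $\pm3$, such as $\End\fm$ or $\fm^*\otimes\fg$, then $v-v_0$ is small.
	\end{enumerate}
	In (1) and (2), the leading part of the new small term at a point of $M$ depends only on finite jets there of
	$(H,J,\theta)$ and of the old leading part.
\end{lem}

\begin{proof}
	(1) Write $v-v_0=v'+v''$, with $v'\in\rho^2\cC$ even and $v''\in\rho\,\ell(N)+\rho^3\cC$ odd.
	By equivariance under $-1$, the even part of $F$ is even in $v''$ and the odd part is odd in $v''$.
	Taylor's formula gives $F(v)_{\mathrm{even}}\in F(v_0)+\rho^2\cC$ and $F(v)_{\mathrm{odd}}\in dF_{v_0}(v'')+\rho^3\cC$.

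	(2) By \eqref{eq:model}, $\gamma^\circ=\eta_0+B\circ\phi^\circ$ for a constant $K_0$-equivariant map $B\colon\fm\to\fk$.
	The term $B\cdot v$ is covered by (1).
	Tanaka--Webster differentiation kills $v_0$. Along $e_\infty$ it is $-\rho\partial_\rho$.
	Along $e_a$ it gains a factor $\rho$ and reverses the parity, and along $e_0$ it gains $\rho^2$ and keeps the parity.

	(3) The map $\ell$ vanishes. The last assertion can be read off from the computations in (1) and (2).
\end{proof}

Suppose that $g-g_\theta$ is small.
The difference $\nabla^g-\nabla^\circ$ is a smooth equivariant function of $g$, $\nabla^\circ g$, and
the torsion $\kappa(\varpi^\circ)_\fm$ of $\nabla^\circ$, so it is tame with constant term zero.
The curvature of $\nabla^\circ$ is $\kappa(\varpi^\circ)_\fk-\frac12[\phi^\circ\wedge\phi^\circ]$. It follows that
\begin{equation}\label{eq:curvature-tame}
	\text{the curvature tensor of $g$ is tame, and its constant term is that of $G/K$.}
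\end{equation}
In particular, $\Ein(g)$ is small.

\subsection{The Einstein equation}

For smooth metrics, the following is part of the formal theory of \cite{Mat14}. We include a proof that covers both settings.

\begin{prop}\label{prop:expansion}
	Let $g$ be ACHE. After a diffeomorphism that preserves extendible forms and their boundary values,
	\begin{equation}\label{eq:admissible}
		g=g_\theta+\mu+\varepsilon,
	\end{equation}
	where $\mu$ is tangential with coefficients in $\cC$, and the components of $\varepsilon$ lie in $\rho^4\cI$.
	The value of $\mu|_M$ at a point depends only on a finite jet of $(H,J,\theta)$ at that point, and
	\begin{equation}\label{eq:trace-mu}
		4(n+1)\sum_a\mu(Y_a,Y_a)\big|_M=\abs{N}^2-2R''.
	\end{equation}
\end{prop}

\begin{proof}
	\emph{Step 1: the gauge.}
	Let $g-g_\theta=O(\rho^\epsilon)$ with $0<\epsilon\le1$, and suppose that $g(e_\infty,\cdot)-dt=O(\rho^s)$ with $s\ge\epsilon$.
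	For $V=\sum V^ie_i$ we have
	\[
		(\cL_Vg_\theta)(e_\infty,e_\infty)=2\partial_tV^\infty,\qquad
		(\cL_Vg_\theta)(e_\infty,e_i)=(\partial_t-w_i)V^i+e_iV^\infty\quad(i\ne\infty).
	\]
	Integrating from $\rho=0$, we find $V=O(\rho^s)$ that cancels $g(e_\infty,\cdot)-dt$.
	The time-one flow of $V$ preserves extendible forms and their boundary values, and it improves $s$ to $s+\epsilon$.
	After finitely many steps, $g=dt^2+g_t$ modulo $\rho^4\cI$, with $g_t$ tangential.

	\emph{Step 2: linearization.}
	For a metric $dt^2+g_t$ with shape operator $S=\nabla\partial_t$, the tangential part of the Ricci endomorphism is
	$\Ric(g_t)-\cL_{\partial_t}S-(\tr S)S$, and $\Ric(\partial_t,\partial_t)=-\tr\cL_{\partial_t}S-\tr S^2$.
	Add a tangential tensor with components $\psi=O(\rho^s)$ to a smooth ACH metric of this form.
	Put $x=\psi_{00}$, $\psi_H=(\psi_{ab})$, $y=\tr\psi_H$, and $w=\diag(w_i)$.
	We compute the changes modulo $O(\rho^{\min(s+1,2s)})$.
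	The operator $S$ changes by $\frac12(\partial_t\psi+[w,\psi])$, and $\cL_{\partial_t}S=\partial_tS-[w,S]$.
	Tangential derivatives may be ignored, as may all brackets of tangential frame fields except
	$[e_a,e_b]\equiv-2\langle Ie_a,e_b\rangle e_0$.
	So $\Ric(g_t)$ changes as for a left-invariant metric on the Heisenberg group, for which, to first order,
	\[
		\Ric e_0=(2n+2nx-2y)e_0,\qquad
		\Ric e_a=-2(1+x-\psi_H-I^{-1}\psi_HI)e_a+(2n+2)\psi_{0a}e_0.
	\]
	Consequently the tangential part of $\Ein$ changes by $\Lambda(\rho\partial_\rho)\psi$, where $\Lambda(m)$ is block diagonal.
	It acts on $(x,y)$ by
	\[
		\begin{pmatrix}-\frac12(m^2-(2n+4)m-4n)&m-2\\ n(m-4)&-\frac12(m^2-(4n+2)m-8)\end{pmatrix},
	\]
	whose determinant is $\frac14m(m+2)(m-2n-4)(m-4n-4)$.
	On $\psi_{0a}$, on the trace-free Hermitian part of $\psi_H$, and on its anti-Hermitian part, it acts respectively by
	\[
		-\tfrac12(m+1)(m-2n-3),\qquad -\tfrac12(m^2-(2n+2)m-8),\qquad -\tfrac12m(m-2n-2).
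	\]
	All roots are real. There is none in $(0,4)$, and the $(x,y)$-block has none in $(0,6)$.
	Moreover, $\Ein(\partial_t,\partial_t)$ changes by $-\frac m2((m-4)x+(m-2)y)$, where $m=\rho\partial_\rho$.

	\emph{Step 3: a smooth comparison metric.}
	The tensor $\Ein(g_\theta)$ is small.
	The symmetry $\rho\mapsto-\rho$ shows that if the even and odd components of a smooth metric are respectively even and odd in $\rho$,
	then so are those of its Ricci tensor.
	By Step 2 we can therefore choose successively an even $\psi^{(2)}$, an odd $\psi^{(3)}$, and a $\psi^{(4)}$ in the $(x,y)$-block,
	all independent of $\rho$, such that
	\[
		g_1=g_\theta+\rho^2\psi^{(2)}+\rho^3\psi^{(3)}+\rho^4\psi^{(4)}
	\]
	has the following property: the tangential part of $\Ein(g_1)$ is $O(\rho^4)$, and its $(x,y)$-block is $O(\rho^5)$.
	These three tensors depend only on finite jets of $(H,J,\theta)$.

	Write $g=g_1+\psi+\varepsilon$, with $\psi$ tangential and $\varepsilon\in\rho^4\cI$.
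	If $\psi=O(\rho^s)$, then $\Lambda(\rho\partial_\rho)\psi=O(\rho^{\min(s+1,2s,4)})$.
	Multiplying by the adjugate matrix and integrating the resulting scalar equation,
	we can improve the order of $\psi$ up to that of the right-hand side as long as no root is met.
	Iteration gives $\psi=O(\rho^s)$ for all $s<4$.
	The $(x,y)$-block of the right-hand side is then in $\rho^4\cI$, and so $\psi_{00}\in\rho^4\cI$.
	Thus the \emph{coefficients} of $\psi$ lie in $\cI$.

	Since $\Ein(g_\theta)(\partial_t,\partial_t)=0$, Step 2 gives $\Ein(g)(\partial_t,\partial_t)=2\rho^2\psi^{(2)}_{00}+O(\rho^3)$.
	Hence $\psi^{(2)}_{00}=0$, and $g_1-g_\theta$ has smooth coefficients.
	This proves \eqref{eq:admissible}, with $\mu|_M=(g_1-g_\theta)|_M$.

	\emph{Step 4: the trace.}
	Let $s_0=-4(n+1)(n+2)$.
	The terms of \eqref{eq:model-curvature} that involve $N$ and $A$ have charges $\pm3$ and $\pm2$.
	Therefore the scalar curvature of $\nabla^\circ$ is $s_0+8\rho^2R''$, and its torsion $\Theta$ is trace-free.
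	Write $\nabla^\circ=\nabla^{g_\theta}+\tau$. Then $\tau$ is trace-free too, so the scalar curvature of $\nabla^\circ$
	exceeds that of $g_\theta$ by
	\[
		\sum_{i,j}\langle\tau_{e_i}e_j,\tau_{e_j}e_i\rangle=\abs{\tau}^2-\tfrac12\abs{\Theta}^2,
	\]
	where full tensor norms are used.
	As the cyclic sum of $N$ vanishes, the Koszul formula gives
	$\langle\tau_{e_i}e_j,e_k\rangle=-\langle\Theta(e_j,e_k),e_i\rangle+O(\rho^2)$.
	Hence $\abs{\tau}^2$ and $\abs{\Theta}^2$ both equal $8\rho^2\abs{N}^2+O(\rho^3)$, and $g_\theta$ has scalar curvature
	$s_0+4\rho^2(2R''-\abs{N}^2)+O(\rho^3)$.
	By Step 2 with $m=2$ and $x=0$, passing to $g$ adds $4(n+1)\rho^2\tr\psi^{(2)}$,
	and $\tr\psi^{(2)}=4\sum_a\mu(Y_a,Y_a)|_M$. This gives \eqref{eq:trace-mu}.
\end{proof}

From now on $g$ has the form \eqref{eq:admissible}. In particular $g-g_\theta$ is small.
The Einstein equation will not be used again until Section~\ref{subsec:integrability}.

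\section{The Cartan connection of an ACHE metric}\label{sec:extension}

\subsection{Construction}

The curvature operator of $G/K$ has the eigenvalue $-2(n+2)$ on the K\"ahler form, $-2$ on primitive $(1,1)$-forms,
and $0$ on their orthogonal complement.
By \eqref{eq:curvature-tame}, the lowest eigenvalue of the curvature operator of $g$ is simple near $M$.
Let $F$ be a corresponding eigenform, regarded as a skew endomorphism, and define
\[
	J_g=\pm F(-F^2)^{-1/2},
\]
with the sign for which $J_g$ is close to $I$.
This is a $g$-orthogonal almost complex structure, and it is a smooth equivariant function of $g$ and its curvature.
By Lemma~\ref{lem:tame},
\begin{equation}\label{eq:J-small}
	J_g-I\quad\text{is small.}
\end{equation}

Let $\mathcal{P}$ be the principal $K$-bundle of unitary maps $\fm\to(T_xX,g,J_g)$, and let $\phi$ be its soldering form.
Let $\gamma$ be the $\fk$-part of the Levi-Civita form. It defines the minimal Hermitian connection
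\[
	\nabla^hV=\tfrac12\bigl(\nabla^gV-J_g\nabla^g(J_gV)\bigr).
\]
We set $\varpi=\phi+\gamma$. This is a Cartan connection of type $(G,K)$, and so a principal connection of $\mathcal{P}\times_KG$.
The bundle $\mathcal{P}\times_K\mathbb{W}$ inherits the connection $\varpi$ and the inner product of $\mathbb{W}$.

If $\Theta^h$ and $R^h$ are the torsion and the curvature of $\nabla^h$, the modified connection \eqref{eq:modified} of
$\mathcal{A}X=\mathcal{P}\times_K\fg$ is
\[
	\tilde\nabla_Y(V,B)=\bigl(\nabla^h_YV-BY+\Theta^h(V,Y),\ \nabla^h_YB+R^h(V,Y)\bigr).
\]
This is what we call the Killing transport.
Its parallel sections are the infinitesimal automorphisms of $(\mathcal{P},\varpi)$.
Since $\varpi$ is constructed naturally from $g$ and determines $g$, they correspond bijectively to the Killing fields of $g$.

\subsection{Extension to the boundary}

A \emph{gauge} is a section of $\mathcal{P}\times_KG$, over the interior of a neighborhood of a boundary point,
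in which the connection form is extendible. We say that $\varpi$ \emph{extends} if gauges exist near every point of $M$.

\begin{lem}\label{lem:unique}
	The transition function $a$ between two gauges has entries in $\cC$, and its boundary value is $G$-valued.
\end{lem}

\begin{proof}
	Regard $G$ as a matrix group through $\Ad$, and let $\hat\varpi$, $\hat\varpi'$ be the two connection forms. Then
	$\partial_ta=a\,\hat\varpi'(\partial_t)-\hat\varpi(\partial_t)\,a$ is a linear equation with coefficients in $\cI$.
	In the smooth setting it is a nonsingular equation in $\rho$.
	In the conormal setting, Gronwall's inequality bounds $a$ and all its derivatives along $M$, and integration gives $a\in\cC$.
	The same applies to $a^{-1}$.
\end{proof}

An extension is therefore unique, and it defines a $G$-bundle with connection over $M$.
Extendibility and boundary values of $\mathcal{P}\times_K\mathbb{W}$-valued forms are defined by means of any gauge.
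In a gauge, the subbundle $\mathcal{P}$ is a map to $G/K$.
If this map has a limit in the ideal boundary $G/P$, the limit defines a $P$-subbundle $\mathcal{G}$ over $M$.
We call $\mathcal{G}$, with the restricted connection form, the \emph{boundary value} of $\varpi$.

We will use the following consequence of the definition of smallness.
If $v$ is small and has the parity of $j$, then
\begin{equation}\label{eq:rule}
	\rho^{-j}v\in\rho^2\cC\quad\text{for }j\le1,\qquad \rho^{-j}v\in\cC\quad\text{for }j=2,3.
\end{equation}

\begin{prop}\label{prop:extension}
	Each local unitary frame $\{Z_\alpha\}$ determines a local section $u$ of $\mathcal{P}$ such that
	$\Psi=u^*\varpi-\varpi^\circ$ is small and $\hat u=u\cdot\rho^E$ is a gauge.
	In this gauge the boundary value of the connection form is $\eta+\Phi$, where $\Phi$ has homogeneity $\ge2$ and no $E$-component.
	At each point, $\Phi$ depends only on a finite jet of $(H,J,\theta,\mu|_M)$.
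\end{prop}

\begin{proof}
	Let $\nu=e_\infty/\abs{e_\infty}_g$. We define a unitary map $c$ from $(\fm,\langle\cdot,\cdot\rangle,I)$ to $(\fm,g,J_g)$ as follows.
	Put $cE=\nu$ and $cIE=J_g\nu$.
	On $\fm_1$, compose the complex linear map $\frac12(1-J_gI)$ with the $g$-orthogonal projection onto $\{\nu,J_g\nu\}^\perp$,
	and let $c$ be the unitary factor in the polar decomposition of this composite.
	Then $c$ is a smooth $K_0$-equivariant function of $(g,J_g)$, so $c-1$ is small.
	Let $u=(\phi^\circ)^{-1}\circ c$. We drop $u^*$ from the notation, so that $\phi=c^{-1}\phi^\circ$.

	The form
	\[
		d\phi+[\gamma^\circ\wedge\phi]=\nabla^\circ(c^{-1})\wedge\phi^\circ+c^{-1}\kappa(\varpi^\circ)_\fm
	\]
	is tame with constant term zero.
	By the Koszul formula, the Levi-Civita form differs from $\gamma^\circ$ by a linear expression in it.
	Hence $\Psi$ is tame with constant term zero. As it takes values in $\fm^*\otimes\fg$, it is small.

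	In the section $\hat u$ the connection form is $\hat\varpi=\eta+\hat\Psi$, where $\hat\Psi=\Ad(\rho^{-E})\Psi$.
	Up to constant factors, the values of $\hat\Psi_l$ on $\partial_t$, $Y_a$, $T$ are $\rho^{-j}\Psi_l(e_i)$, where $j=l+w_i$.
	By \eqref{eq:rule}, they lie in $\cI$ for $j\le1$ and in $\cC$ for $j=2,3$.
	It remains to show that $\Psi_2(e_\infty)\in\rho^2\cI$ and $\Psi_2(e_0)\in\rho^4\cC$. Note that $\Psi_2=\varpi_2$.

	Since $\phi(\nu)=E$, we have $\phi(\nabla^h\nu)=[\gamma,E]=-\sum_ll\gamma_l$, and therefore
	\begin{equation}\label{eq:shape}
		\varpi_l(Y)=\phi\bigl(Y-\tfrac1l\nabla^h_Y\nu\bigr)_l\qquad(l\ne0).
	\end{equation}
	The difference $\nabla^g_Y-\nabla^h_Y$ is skew and anticommutes with $J_g$, so $g(\nabla^h\nu,J_g\nu)=g(\nabla^g\nu,J_g\nu)$.
	The term $\varepsilon$ changes the components of $g$, $\nu$, and $\nabla^g\nu$ only by elements of $\rho^4\cI$.
	Without it, $\nu=\partial_t$ and $g(\nabla^g\nu,\cdot)=\frac12\cL_{\partial_t}g$.
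	So, modulo components in $\rho^4\cI$,
	\begin{equation}\label{eq:top}
		\varpi_2(Y)\equiv\Bigl(dt^2+\frac{h}{8\rho^2}+\mu+\tfrac14\rho\partial_\rho\mu\Bigr)(Y,J_g\nu)\,\xi_0^*.
	\end{equation}
	The point is that the term $\theta^2/4\rho^4$ has cancelled.
	As $J_g\nu$ is orthogonal to $\nu$, we get $\varpi_2(e_\infty)\in\rho^4\cI$.
	By \eqref{eq:J-small}, the tangential part of $J_g\nu$ is $2\rho^2T$ plus a vector with coefficients in $\rho^4\cC$.
	Since $h(T,\cdot)=0$, we get $\varpi_2(e_0)\in\rho^4\cC$, and in fact $\hat\varpi_2(T)|_M=2\mu(T,T)\xi_0^*$.

	Thus $\hat u$ is a gauge, and $\Phi=\hat\Psi|_M$ has homogeneity $\ge2$.
	The $E$-component of $\varpi$ is $g(\nu,\cdot)$, which equals $dt$ modulo $\rho^4\cI$, so $\Phi$ has none.
	The homogeneity $2$ and $3$ parts of $\Phi$ are given by the leading part of $\Psi$.
	The last assertion therefore follows from Lemma~\ref{lem:tame} and the formula for $\hat\varpi_2(T)|_M$.
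\end{proof}

In the gauge $\hat u$, the subbundle $\mathcal{P}$ is the map $\exp(tE)K$, which tends to the point of $G/P$ fixed by $P$.
So $\varpi$ has a boundary value $(\mathcal{G},\omega_g)$, and $\hat u|_M$ is a section of $\mathcal{G}$ that pulls $\omega_g$ back to $\eta+\Phi$.
Since $\Phi$ has homogeneity $\ge2$, the form $\omega_g$ is a Cartan connection, it induces $J$, and it is regular.

\begin{rem}
	Some condition like \eqref{eq:admissible} is needed. For the ACH metric $g=g_\theta+\rho^{-2}\theta^2$, the difference $g-g_\theta$ is still small,
	and $\hat\varpi(\partial_t)\in\cI$. But \eqref{eq:top} shows that $\hat\varpi_2(T)$ grows like $\rho^{-2}$.
	The proof of Lemma~\ref{lem:unique} then shows that no gauge exists.
\end{rem}

\subsection{The Killing transport at infinity}

We allow a perturbation of $\varpi$, for use in the next section.
Components of bundle-valued forms are taken with respect to $\phi^\circ$ and $u$.

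\begin{prop}\label{prop:transport}
	Let $\varpi'=\varpi+\Psi'$, where $\Psi'$ is a small and extendible $\mathcal{A}X$-valued $1$-form.
	Then $\varpi'$ is a Cartan connection near $M$, and its boundary value $\omega'$ is a regular Cartan connection on $\mathcal{G}$ inducing $J$.
	The modified connection of $\varpi'$ has an extendible connection form and restricts to that of $\omega'$.
\end{prop}

\begin{proof}
	By \eqref{eq:rule}, $\Psi'|_M$ has homogeneity $\ge2$, which gives the first assertions.
	Let $s$ be a section of $\mathcal{A}X$ that is given in the gauge $\hat u$ by $\hat s\in\cC$.
	Then $\Pi s=(\phi^\circ)^{-1}b\,(\Ad(\rho^E)\hat s)_\fm$, where $b\in\End\fm$ and $b-1$ is small.
	If $b=1$, this is congruent to $\Pi(s|_M)$ modulo $\cC\,\partial_t$ and tangential vectors with coefficients in $\cI$.
	In the frame $\{\partial_t,Y_a,T\}$, the entry of $b-1$ from weight $w$ to weight $w'$ acquires the factor $\rho^{w'-w}$.
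	By \eqref{eq:rule} it lies in $\cI$, except for the entry from $T$ to $\partial_t$, which lies in $\cC$.
	So the congruence holds in general.
	The curvature $\kappa(\varpi')$ is extendible, and hence $\iota_{\partial_t}\kappa(\varpi')$ has coefficients in $\cI$.
	It follows that $\iota_{\Pi s}\kappa(\varpi')$ is extendible, with boundary value $\iota_{\Pi(s|_M)}\kappa(\omega')$.
\end{proof}

Taking $\Psi'=0$ and applying Theorem~\ref{thm:A} to $\omega_g$, we obtain Theorem~\ref{thm:B}~(1).

\section{The codifferential and the normal Cartan connection}\label{sec:codifferential}

\subsection{The boundary value of the codifferential}

The next proposition is Theorem~\ref{thm:B}~(2).

\begin{prop}\label{prop:delta}
	If $\varphi$ is an extendible form with values in $\mathcal{P}\times_K\mathbb{W}$,
	then $\delta\varphi$ is extendible and $(\delta\varphi)|_M=\partial^*(\varphi|_M)$.
\end{prop}

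\begin{proof}
	Using the gauge $\hat u$ and the coframe $(dt,\eta_{-2}+\eta_{-1})$, represent $\varphi$ by a function $\hat\varphi$ with values in
	$\bigwedge^k(\mathbb{R}\oplus\fg_-)^*\otimes\mathbb{W}$. Let $E$ act on this space by the homogeneity, that of $dt$ being $0$.
	The components of $\varphi$ are then $\rho^E\hat\varphi$.
	So an endomorphism that raises homogeneity by $j$ acts on $\hat\varphi$ through its components multiplied by $\rho^{-j}$.
	The volume form of $g_\theta$ is a constant multiple of $\rho^{-2n-2}dt\wedge\theta\wedge(d\theta)^n$.

	First consider the connection $\varpi^\circ$ and the metric $g_\theta$. By \eqref{eq:structure},
	the covariant exterior derivative acts on $\hat\varphi$ as
	\[
		dt\wedge\partial_t+\partial+d_1+d_2,
	\]
	where $d_j$ is a differential operator on $M$ that raises homogeneity by $j$.
	Here $d_1$ consists of the Tanaka--Webster derivatives along $H$ and the term in $N$,
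	and $d_2$ consists of the derivative along $T$ and the term in $A$.
	Let $d_j^*$ be the formal adjoint of $d_j$ on $M$.
	The adjoint on $X$ is obtained by conjugating the unweighted adjoint by $\rho^{2E-2n-2}$, which gives
	\[
		\delta^\circ=\partial^*-(\partial_t-2E+2n+2)\,\iota_{\partial_t}+\rho^2d_1^*+\rho^4d_2^*.
	\]
	If $\varphi$ is extendible, then $\iota_{\partial_t}\hat\varphi\in\cI$. Hence $\delta^\circ\hat\varphi\equiv\partial^*\hat\varphi$ modulo $\cI$.

	Replacing $\varpi^\circ$ by $\varpi=\varpi^\circ+\Psi$ adds the small endomorphism $\sum_i\iota_{e_i}\Psi(e_i)^*$ to $\delta^\circ$.
	The term coming from $\Psi_l(e_i)$ raises homogeneity by $j=-l-w_i\le2$.
	By \eqref{eq:rule}, the terms with $j\le1$ contribute elements of $\cI$.
	The only term with $j=2$ contains $\iota_{e_\infty}$, so it too contributes an element of $\cI$.
	Call the resulting operator $\delta'$.

	Finally, $\delta=\Gamma^{-1}\delta'\,\Gamma$, where $\Gamma$ compares the inner products and volume forms of $g$ and $g_\theta$.
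	It is an exterior power of an endomorphism $\Gamma_1$ of $T^*X$, multiplied by a function in $1+\rho^2\cC$, and $\Gamma_1-1$ is small.
	The only entry of $\Gamma_1$ that raises homogeneity by more than $1$ takes $dt$ to $\theta$.
	Its component lies in $\rho^4\cI$, because $\mu$ is tangential.
	By \eqref{eq:rule} again, $\Gamma$ acts on $\hat\varphi$ as the identity modulo $\cI$.
	Altogether $\delta\hat\varphi\equiv\partial^*\hat\varphi$ modulo $\cI$.
\end{proof}

\subsection{Normalization}

Let $\mathsf{q}$ be the polynomial of least degree such that $\lambda\mathsf{q}(\lambda)=1$ for every eigenvalue $\lambda$ of
$\partial^*\partial$ on $\im\partial^*\subset\fg_-^*\otimes\fg$.

\begin{prop}\label{prop:normalization}
	The connections $\varpi^{(j)}$ defined by \eqref{eq:iteration} satisfy the hypothesis of Proposition~\ref{prop:transport}.
	If $\omega^{(j)}$ is the boundary value of $\varpi^{(j)}$, then $\partial^*\kappa(\omega^{(j)})$ has homogeneity $\ge j+2$.
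	In particular, $\omega^{(3)}$ is normal.
\end{prop}

\begin{proof}
	Suppose that $\varpi^{(j)}-\varpi$ is small and extendible.
	Then $\kappa(\varpi^{(j)})$ is extendible, and it is tame with constant term zero.
	The operators $d^\varpi$ and $\delta$ preserve the first property by Proposition~\ref{prop:delta}.
	They preserve the second by Lemma~\ref{lem:tame}, being composed of $\nabla^\circ$ and of linear operations with tame coefficients.
	So the $\fg$-valued $1$-forms $\delta\kappa(\varpi^{(j)})$ and $\varpi^{(j+1)}-\varpi^{(j)}$ are small and extendible.
	This proves the first assertion. By \eqref{eq:rule}, it also proves the second one for $j=0$.

	The forms $\omega^{(j)}$ agree modulo $\fp$, so they define the same bundle map $\partial^*$. By Proposition~\ref{prop:delta},
	\[
		\Phi^{(j)}:=\omega^{(j+1)}-\omega^{(j)}=-\mathsf{q}(\partial^*d^{\omega_g})\,\partial^*\kappa(\omega^{(j)}).
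	\]
	Assume that $\partial^*\kappa(\omega^{(j)})$ has homogeneity $\ge j+2$, and let $v\in\im\partial^*$ be its part of homogeneity $j+2$.
	Then $\Phi^{(j)}$ has homogeneity $\ge j+2$, with lowest part $-\mathsf{q}(\partial^*\partial)v$. We have
	\[
		\kappa(\omega^{(j+1)})=\kappa(\omega^{(j)})+d^{\omega^{(j)}}\Phi^{(j)}+\tfrac12[\Phi^{(j)}\wedge\Phi^{(j)}].
	\]
	Hence the homogeneity $j+2$ part of $\partial^*\kappa(\omega^{(j+1)})$ is $v-\partial^*\partial\,\mathsf{q}(\partial^*\partial)v=0$.
	The last assertion holds because homogeneities in $\fg_-^*\otimes\fg$ do not exceed $4$.
\end{proof}

\subsection{BGG operators}

Fix $\mathbb{W}$ and $k$. Let $r$ be the number of homogeneities that occur in $C_k$, and put
$\mathsf{p}(x)=\prod_\lambda(1-x/\lambda)^r$, where $\lambda$ runs through the eigenvalues of $\partial^*\partial$ on $\im\partial^*\subset C_k$.

\begin{prop}\label{prop:BGG}
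	Let $\nabla$ be the connection induced by some $\varpi^{(j)}$ on $\mathcal{P}\times_K\mathbb{W}$, or the modified connection of $\varpi^{(j)}$.
	Let $L_k$ and $D_k$ be the operators associated with its boundary value.
	If $\varphi$ is an extendible $k$-form with $(\delta\varphi)|_M=0$, then
	\[
		L_k[\varphi|_M]=\bigl(\mathsf{p}(\delta d^\nabla)\varphi\bigr)\big|_M,\qquad
		D_k[\varphi|_M]=\bigl[\bigl(d^\nabla\mathsf{p}(\delta d^\nabla)\varphi\bigr)\big|_M\bigr].
	\]
	Every section of $\mathcal{H}_k$ is of the form $[\varphi|_M]$ for such a $\varphi$.
\end{prop}

\begin{proof}
	By Propositions~\ref{prop:transport} and~\ref{prop:delta}, the boundary value of $\mathsf{p}(\delta d^\nabla)\varphi$ is
	$\alpha=\mathsf{p}(\partial^*d^\nabla)(\varphi|_M)$. As $\mathsf{p}(0)=1$, it represents $[\varphi|_M]$.
	On sections of $\im\partial^*$, the operator $\prod_\lambda(1-\partial^*d^\nabla/\lambda)$ raises homogeneity,
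	so $\mathsf{p}(\partial^*d^\nabla)$ vanishes there.
	Hence $\partial^*d^\nabla\alpha=\mathsf{p}(\partial^*d^\nabla)\,\partial^*d^\nabla(\varphi|_M)=0$, that is, $\alpha=L_k[\varphi|_M]$.
	The formula for $D_k$ follows.
	For the last assertion, extend a representative in $\ker\partial^*$ independently of $\rho$ in the gauges $\hat u$.
\end{proof}

In particular, let $\tilde\nabla$ be the Killing transport. By Theorem~\ref{thm:A}, the CR Killing operator is given by
\[
	Df=\bigl[\bigl(\tilde\nabla\,\mathsf{p}(\delta\tilde\nabla)s\bigr)\big|_M\bigr]
\]
for any extendible section $s$ of $\mathcal{A}X$ with $\theta(\Pi s|_M)=f$.

\subsection{The role of integrability}\label{subsec:integrability}

Suppose first that $g$ is K\"ahler.
The curvature operator takes the K\"ahler form to the Ricci form.
If $g$ is also Einstein, the K\"ahler form is thus the eigenform $F$, and $\nabla^h=\nabla^g$.
Then $\kappa=\kappa(\varpi)$ is the difference of the curvature tensors of $g$ and of $G/K$. For a $g$-orthonormal frame $\{f_i\}$,
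\begin{equation}\label{eq:KE}
	(\delta\kappa)(Y)=-\sum_i(\nabla^g_{f_i}\kappa)(f_i,Y)+\sum_i[\phi(f_i),\kappa(f_i,Y)].
\end{equation}
The second sum is $\pm\Ein(g)(Y)$, and the first is linear in $\nabla^g\Ein(g)$ by the second Bianchi identity.
So $\delta\kappa=0$ and $\varpi^{(3)}=\varpi$.
Together with Propositions~\ref{prop:transport}, \ref{prop:normalization}, and~\ref{prop:BGG}, this proves Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:B}~(3)]
	Suppose that $J$ is integrable.
	By Propositions~\ref{prop:expansion} and~\ref{prop:extension}, the value of $\partial^*\kappa(\omega_g)$ at a point
	depends only on a finite jet of $(H,J,\theta)$, and not on the ACHE metric $g$.
	We use two known facts, as in the proof that the CR obstruction tensor vanishes (see \cite{Mat14} and \cite[Section 2]{Mat16}).
	First, an integrable CR structure agrees at a given point, to any prescribed order, with that of a real hypersurface.
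	Second, for a strictly pseudoconvex hypersurface, Fefferman's approximate solution of the Monge--Amp\`ere equation \cite{Fefferman}
	gives a smooth ACH metric that is K\"ahler and satisfies $\Ein(g)=O(\rho^{2n+4})$.
	We may thus assume that $g$ is this metric.
	Its K\"ahler form is an eigenform modulo $O(\rho^6)$, and the eigenvalue is isolated.
	So $J_g$ is parallel modulo $O(\rho^6)$, and \eqref{eq:KE} gives $\abs{\delta\kappa(\varpi)}\le C\rho^6$.
	Since homogeneities in $\fg_-^*\otimes\fg$ are at most $4$, the boundary value vanishes, and $\omega_g$ is normal.

	For the converse, define a real endomorphism $\mathsf{Z}$ of $H\cong\mathbb{C}^n$ by $\Phi_1(Y)=\xi(\mathsf{Z}Y)^*$,
	where $\Phi$ is as in Proposition~\ref{prop:extension}.
	We compute its trace, working modulo $\rho^2\cI$, so that $\varepsilon$ may be ignored and $\nu=\partial_t$.
	Put $\sigma=\sum_a\mu(Y_a,Y_a)$, $f_a=ce_a$, and $\zeta=g(J_g\nu,\cdot)$.
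	The $f_a$ form an orthonormal basis of $\{\nu,J_g\nu\}^\perp$. By \eqref{eq:shape} and the definition of $\nabla^h$,
	\begin{equation}\label{eq:trace-Z}
		2\rho^2\tr\mathsf{Z}\equiv\sum_ag(f_a-\nabla^h_{f_a}\nu,f_a)
		=2n-\frac12\sum_ag(\nabla^g_{f_a}\nu,f_a)-\frac14\sum_ad\zeta(f_a,J_gf_a).
	\end{equation}
	On tangential vectors, $\frac12\cL_{\partial_t}g=g+\theta^2/4\rho^4-\mu-\frac12\rho\partial_\rho\mu$.
	So the first sum on the right is congruent to $2n-4\rho^2\sigma$.

	The unit vector $J_g\nu$ has $e_a$-components in $\rho^3\cC$, and $g(e_0,e_0)\in1+\rho^4\cC$.
	Hence its $e_0$-component is in $1+\rho^4\cC$, and $\zeta-\theta/2\rho^2$ is tangential with coefficients in $\rho^2\cC$.
	Using $J_gf_a=cIe_a$ and $g(ce_a,ce_a)=1$, we get
	\[
		\frac12\sum_ad\zeta(f_a,J_gf_a)\equiv\frac1{4\rho^2}\sum_ad\theta(ce_a,cIe_a)
		\equiv2n+2\sum_a\langle(c-1)e_a,e_a\rangle\equiv2n-4\rho^2\sigma.
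	\]
	Thus \eqref{eq:trace-Z} gives $\tr\mathsf{Z}=2\sigma|_M$, and by \eqref{eq:trace-mu},
	\begin{equation}\label{eq:defect}
		\tr\mathsf{Z}=-\frac{R''}{n+1}+\frac{\abs{N}^2}{2(n+1)}.
	\end{equation}

	Now assume that $\omega_g$ is normal.
	The sections $\hat u|_M$ depend $K_0$-equivariantly on $\{Z_\alpha\}$, so they define a Weyl structure.
	As $\eta+\Phi$ has no $E$-component, this is the exact Weyl structure of $\theta$.
	The normal Weyl form of that structure is determined in \cite[Section 6.4.1]{Mat22}:
	the $\theta^{\bar\sigma}$-coefficient of its $(1,2)$-block is $-P''_{\beta\bar\sigma}$, a tensor of trace $-R''/(2n+2)$.
	In our notation this says that $\tr\mathsf{Z}=-R''/(n+1)$.
	Comparison with \eqref{eq:defect} gives $N=0$.
\end{proof}

\end{document}
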